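\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\DCAT}{\mathbf{DCAT}}
\newcommand{\DCATp}{\mathbf{DCATp}}
\newcommand{\Surj}{\mathbf{Surj}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cell}{\textup{-cell}}
\newcommand{\inj}{\textup{-inj}}
\newcommand{\cof}{\textup{-cof}}

\title{An elementary proof of Tabuada's model structure\\
on dg categories\\[1ex]
\large Une preuve élémentaire du théorème de Tabuada sur les dg-catégories}
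\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Tabuada's theorem that small dg categories over a
commutative ring form a cofibrantly generated model category, with the original
generating maps. The main step is a direct sum decomposition, obtained by
sorting words according to their two rightmost letters.

\medskip
\noindent\textbf{Résumé.}
Nous redémontrons le théorème de Tabuada, sur un anneau commutatif quelconque
et avec les générateurs d'origine. L'étape principale consiste à classer des
mots selon leurs deux lettres de droite.
\end{abstract}

\section*{Version française abrégée}

Fixons un anneau commutatif $k$. Tabuada \cite{Tab} a montré que les
quasi-équivalences entre petites dg-catégories sur $k$ sont les équivalences
faibles d'une structure de modèles dont les générateurs sont explicites. Le
point difficile concerne l'extension $\cL\to\cM$ qui attache à un objet $x$ un
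nouvel objet $y$, au moyen de flèches libres $f,g,r_1,r_2,r_{12}$ vérifiant
\[
df=dg=0,\quad dr_1=gf-1,\quad dr_2=fg-1,\quad dr_{12}=fr_1-r_2f .
\]
Il faut voir que cette extension est une quasi-équivalence.

Or un mot non vide en ces flèches, s'il relie deux objets de $\cL$, se termine
à droite par $r_1$, $gf$, $r_{12}$ ou $r_2f$. De plus, $gf$ et $-r_2f$ sont les
termes dominants de $dr_1$ et $dr_{12}$. On en tire, pour $X,Y\in\cL$, un
isomorphisme de complexes
\[
\cM(X,Y)\cong\cL(X,Y)\oplus
\bigl(\cM(x,Y)\otimes D^1\oplus\cM(y,Y)\otimes D^2\bigr)\otimes\cL(X,x),
\]
où $D^1$ et $D^2$ sont contractiles. Le reste du théorème~\ref{main} se vérifie
directement sur les générateurs.

\section{Preliminaries}

Let $k$ be any commutative ring with unit, and write $\otimes$ for $\otimes_k$.
Differentials have degree $+1$. The complex of morphisms from $X$ to $Y$ in a
dg category $\cL$ is denoted by $\cL(X,Y)$. A \emph{quasi-equivalence} is a dg
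functor that is a quasi-isomorphism on each morphism complex and is essentially
surjective on $\mathrm H^0$.

The category $\DCAT$ of small dg categories, in which we include the empty one,
is complete and cocomplete (see \cite{Wolff} for colimits). Its filtered
colimits are computed on objects and on morphism complexes. Let $\cO$ have one
object, with zero endomorphism ring. A dg functor $\cO\to\cL$ is a choice of
zero object, so the category $\DCATp$ of small dg categories with a specified
zero object is $\cO/\DCAT$. It is therefore complete and cocomplete. The
forgetful functor to $\DCAT$ preserves pushouts and filtered colimits, and has
the left adjoint $\bI\cL=\cL\sqcup\cO$.

For a set of maps $I$, we write $I\inj$ for the maps with the right lifting
property against $I$, $I\cof$ for the maps with the left lifting property
against $I\inj$, and $I\cell\subseteq I\cof$ for the transfinite composites of
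pushouts of maps in $I$. Let $W$ be a subcategory, and $I,J$ sets of maps, of a
complete and cocomplete category. The recognition theorem \cite[2.1.19]{Hovey}
says that they are the weak equivalences, generating cofibrations and
generating trivial cofibrations of a model structure if:
\begin{itemize}
\item[(i)] $W$ has the two-out-of-three property and is closed under retracts;
\item[(ii)] the domains of $I$ are small relative to $I\cell$;
\item[(iii)] the domains of $J$ are small relative to $J\cell$;
\item[(iv)] $J\cell\subseteq W\cap I\cof$;
\item[(v)] $I\inj\subseteq W\cap J\inj$;
\item[(vi)] $W\cap I\cof\subseteq J\cof$ or $W\cap J\inj\subseteq I\inj$.
\end{itemize}

For $n\in\mathbb Z$, let $D^n$ be the complex with basis $e,de$, where $e$ has
degree $-n$. Its subcomplex spanned by $de$ is $S^{n-1}=k[n-1]$. The complex
$D^n$ is contractible, hence so is its tensor product with any complex. A chain
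map has the right lifting property against all $0\to D^n$ if and only if it is
surjective, and against all $S^{n-1}\to D^n$ if and only if it is a surjective
quasi-isomorphism \cite[2.3.4, 2.3.5]{Hovey}.

Finally, suppose that a graded category $\cM$ is obtained from $\cL$ by freely
adjoining homogeneous arrows $c\colon s(c)\to t(c)$, called \emph{letters}. By
construction, $\cM(X,Y)$ is the direct sum of $\cL(X,Y)$ and of the modules
\[
\cL(t(c_m),Y)\otimes kc_m\otimes\cL(t(c_{m-1}),s(c_m))\otimes\cdots
\otimes kc_1\otimes\cL(X,s(c_1)),
\]
one for each nonempty word $c_m\cdots c_1$. Here $kc$ is the free module on the
symbol $c$. Grouping the words by their rightmost letter, we see that
composition identifies the graded modules
\begin{equation}\label{sort}
\cM(X,Y)=\cL(X,Y)\oplus\bigoplus_c\cM(t(c),Y)\otimes kc\otimes\cL(X,s(c)).
\end{equation}

\section{Main theorem}

We recall the generating maps of \cite{Tab}. Kontsevich's dg category $\cK$
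\cite[3.7.1]{Drinfeld} has objects $1,2$. As a graded category it is free on
\[
f\colon1\to2,\quad g\colon2\to1,\quad r_1\colon1\to1,\quad
r_2\colon2\to2,\quad r_{12}\colon1\to2,
\]
of degrees $0,0,-1,-1,-2$. Its differential is given by
\begin{equation}\label{K}
df=dg=0,\quad dr_1=gf-1,\quad dr_2=fg-1,\quad dr_{12}=fr_1-r_2f.
\end{equation}
In any dg category, the equations for $df,dg,dr_1,dr_2$ imply
\begin{equation}\label{cycle}
d(fr_1-r_2f)=f(gf-1)-(fg-1)f=0.
\end{equation}
Let $\cA$ be $k$, viewed as a dg category with one object, and let
$F\colon\cA\to\cK$ select the object $1$.

For a complex $E$, let $[E]$ have two objects, each with endomorphisms $k$,
with morphism complex $E$ from the first to the second and $0$ in the other
direction. A dg functor $[E]\to\cL$ is a pair of objects $X,Y$ together with a
chain map $E\to\cL(X,Y)$. Put $\cB=[0]$, $\cC(n)=[S^{n-1}]$ and
$\cP(n)=[D^n]$. The remaining generators are the inclusions
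\[
R(n)\colon\cB\to\cP(n),\qquad S(n)\colon\cC(n)\to\cP(n),\qquad
Q=\bI(\emptyset\to\cA)\colon\cO\to\bI\cA .
\]

\begin{theorem}[Tabuada]\label{main}
In $\DCATp$, the class $W$ of quasi-equivalences and the sets
\[
I=\{Q\}\cup\{\bI S(n)\mid n\in\mathbb Z\},\qquad
J=\{\bI F\}\cup\{\bI R(n)\mid n\in\mathbb Z\}
\]
satisfy \textup{(i)--(vi)}, and so define a cofibrantly generated model
structure. The same holds in $\DCAT$, with $\bI$ omitted and $Q$ replaced by
$\emptyset\to\cA$.
\end{theorem}

\begin{remark}
The difficulty lies in the pushouts of $F$. In \cite{Tab} one passes to dg
modules, adjoins a cone, contracts it as in Drinfeld's dg quotient, identifies
the pushout with a full subcategory of the result, and filters its morphism
complexes. See \cite[Prop.~1.7]{Thesis}, \cite[App.~A]{PS} and \cite{Chen} for
details of this method. The model structure also follows from general theorems
on enriched categories \cite{BM,Muro}; that of \cite{BM} rests on the Interval
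Cofibrancy Theorem. Quillen's path object argument requires a dg category of
homotopy equivalences and a proof that it is a path object, for which see
\cite[\S3.2]{Stan} and \cite[\S3.4.2]{Sho}. For $A_\infty$-categories, Ornaghi
\cite{Orn} computes the pushout directly, taking as input the contractibility
of the analogue of $\cK(1,1)/k$.

Here all of this is replaced by the isomorphism \eqref{Phi}, which comes from
applying \eqref{sort} twice and which I have not found in the literature. It
needs no auxiliary dg category and no prior knowledge of the cohomology of
$\cK$. The general device of cancelling a generator against the leading term of
its differential is well known, for instance from \cite{Chek,Skold}. The
division into three lemmas and the proof of Lemma~\ref{Iinj} are Tabuada's.
Both steps of Lemma~\ref{Jinj} are standard. One is lifting free generators in
turn. The other is the dg form of Vogt's correction of a homotopy equivalence
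\cite{Vogt}; compare \cite[3.7]{Drinfeld}.
\end{remark}

A dg functor lies in $W$ exactly when it induces an equivalence of graded
cohomology categories, and (i) follows. A map out of a domain of $I$ or $J$
consists of at most two objects and at most one cycle of fixed degree. Such
data commute with filtered colimits, which gives (ii) and (iii).

On underlying dg categories, a pushout of $\bI T$ is a pushout of $T$, and
lifting against $\bI T$ is lifting against $T$. It is therefore enough to prove
the next three lemmas in $\DCAT$.

\begin{lemma}\label{Jcell}
Every map in $J\cell$ is a quasi-equivalence.
\end{lemma}

\begin{proof}
Cohomology commutes with filtered colimits, and each object of a filtered
colimit comes from some stage. So $W$ is closed under transfinite composition,
and we need only treat a single pushout $\cL\to\cM$. Fix objects $X,Y$ of
$\cL$.

\emph{A pushout of $R(n)$} freely adjoins letters $e,de\colon x\to y$ between
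objects of $\cL$. Formula \eqref{sort} reads
\[
\cM(X,Y)=\cL(X,Y)\oplus\bigl(\cM(y,Y)\otimes D^n\otimes\cL(X,x)\bigr).
\]
This is an isomorphism of complexes, since composition is a chain map. The
second summand is contractible and no object has been added, so $\cL\to\cM$
lies in $W$.

\emph{A pushout of $F$} identifies $1$ with an object $x$ of $\cL$. It adds a
disjoint object $y$ with endomorphisms $k$, in the role of $2$, and then freely
adjoins the five letters with the differentials \eqref{K}. Since $f$ is an
isomorphism $x\to y$ in $\mathrm H^0(\cM)$, essential surjectivity holds. Put
\[
U=\cM(x,Y),\qquad V=\cM(y,Y),\qquad N=\cL(X,x),
\]
and abbreviate $U\otimes kw\otimes N$ to $UwN$, and so on. The letters with
source $x$ are $r_1,r_{12},f$, and those with source $y$ are $g,r_2$. Applying
\eqref{sort}, over $\cL\sqcup\{y\}$, to the pairs $(X,Y)$ and $(y,Y)$ gives
\[
\cM(X,Y)=\cL(X,Y)\oplus Ur_1N\oplus Vr_{12}N\oplus VfN,
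\qquad V=Ug\oplus Vr_2 .
\]
Substituting the second formula into the summand $VfN$, we obtain
\begin{equation}\label{four}
\cM(X,Y)=\cL(X,Y)\oplus(Ur_1N\oplus UgfN)\oplus(Vr_{12}N\oplus Vr_2fN)
\end{equation}
as graded modules.

Map $D^1$ to $\cM(x,x)$ by $e\mapsto r_1$, and $D^2$ to $\cM(x,y)$ by
$e\mapsto r_{12}$. Inclusion and composition then define a chain map
\begin{equation}\label{Phi}
\Phi\colon\ \cL(X,Y)\oplus(U\otimes D^1\otimes N)\oplus(V\otimes D^2\otimes N)
\longrightarrow\cM(X,Y).
\end{equation}
The last two summands are contractible, so it suffices to show that $\Phi$ is
bijective.

Define a linear map $\Phi_0$ in the same way as $\Phi$, but with $gf$ in place
of $dr_1$ and $-r_2f$ in place of $dr_{12}$. By \eqref{four}, $\Phi_0$ is
bijective. By \eqref{K}, we have $\Phi\Phi_0^{-1}=1-\nu$, where
\[
\nu(u\,gf\,a)=ua,\qquad \nu(v\,r_2f\,a)=v\,fr_1\,a
\qquad(u\in U,\ v\in V,\ a\in N),
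\]
and $\nu$ vanishes on the other three summands of \eqref{four}. Grade
$\cM(X,Y)$ by the total number of letters $g$ and $r_2$ in a word. Then $\nu$
lowers this number by one, so every element is killed by a power of $\nu$.
Hence $1-\nu$ has the inverse $\sum_{i\ge0}\nu^i$, and $\Phi$ is bijective.
\end{proof}

Write $\Surj$ for the class of dg functors that are surjective on objects and
are surjective quasi-isomorphisms on all morphism complexes.

\begin{lemma}\label{Iinj}
The classes $I\inj$ and $\Surj$ coincide.
\end{lemma}

\begin{proof}
Lifting against $\emptyset\to\cA$ means surjectivity on objects. By the
description of dg functors out of $[E]$, lifting against all $S(n)$ means that
each map of morphism complexes lifts against all $S^{n-1}\to D^n$. This says
that it is a surjective quasi-isomorphism.
\end{proof}

\begin{lemma}\label{Jinj}
The classes $W\cap J\inj$ and $\Surj$ coincide.
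\end{lemma}

\begin{proof}
Lifting against all $R(n)$ means surjectivity on morphism complexes. Thus both
classes consist of quasi-equivalences $G\colon\cH\to\cE$ that are surjective on
morphism complexes. We must show that such a $G$ lifts against $F$ if and only
if it is surjective on objects.

Suppose that $G$ is surjective on objects, and take a dg functor $\cK\to\cE$
with a lift of the image of $1$. Lift the image of $2$, and then the images of
$f,g,r_1,r_2,r_{12}$ in this order. At each step, the differential required by
\eqref{K} involves only lifts already chosen, and it is a cycle; for $r_{12}$
this is \eqref{cycle}. As $G$ is a surjective quasi-isomorphism on morphism
complexes, lifting against $S^{n-1}\to D^n$ supplies a lift with that
differential. These choices define the desired dg functor $\cK\to\cH$.

Conversely, suppose that $G$ lifts against $F$, and let $Y$ be an object of
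$\cE$. Since $G\in W$, there are an object $X$ of $\cH$, cycles
$f\colon GX\to Y$ and $g\colon Y\to GX$ of degree $0$, and morphisms $a,b$ of
degree $-1$ with $da=gf-1$ and $db=fg-1$. By \eqref{cycle}, $z=fa-bf$ is a
cycle. Set
\[
r_1=a-gz,\qquad r_2=b,\qquad r_{12}=-bz .
\]
Then $dr_1=gf-1$, $dr_2=fg-1$ and $dr_{12}=z-fgz=fr_1-r_2f$. We have thus
defined a dg functor $\cK\to\cE$ with $1\mapsto GX$ and $2\mapsto Y$. It lifts
to $\cH$, and the lift sends $2$ to a preimage of $Y$.
\end{proof}

Lemmas~\ref{Iinj} and~\ref{Jinj} give $I\inj=W\cap J\inj$, hence (v) and (vi).
In particular $I\inj\subseteq J\inj$, so that
$J\cell\subseteq J\cof\subseteq I\cof$. Together with Lemma~\ref{Jcell} this
gives (iv), and Theorem~\ref{main} is proved.

\begin{remark}
As stated in \cite{Tab}, all objects are fibrant. Indeed, each map in $J$ has a
retraction. For $R(n)$, send $D^n$ to $0$. For $F$, send $f,g$ to $1$ and
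$r_1,r_2,r_{12}$ to $0$.
\end{remark}

\end{document}
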